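\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quantum integrals of the infinite $q$-boson system]
{A one-hop recursion for the quantum integrals of the infinite $q$-boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the formula of van Diejen and Emsiz for the $n$-particle action of the $q$-boson quantum integrals on $\mathbb{Z}$ by one induction, in which the only computation is a telescoping product. Short proofs of the commutativity of these integrals and of their diagonalization by Hall-Littlewood functions are included as an application.
\end{abstract}

\maketitle

\section{Introduction}
The $q$-boson system is an integrable model of particles hopping on a one-dimensional lattice \cite{BIK}, whose Bethe wave functions are Hall-Littlewood polynomials \cite{T,K1}. For a periodic lattice, Korff obtained from the Yang-Baxter equation a family of quantum integrals generated by a Baxter $Q$-operator \cite{K1,K2}; the relation between such $Q$-operators and Pieri rules is developed further in \cite{DP}. The analogous integrals on $\mathbb{Z}$ were introduced by van Diejen and Emsiz, whose main theorem \cite[Thm.~3.1]{DE2} identifies them on each $n$-particle space with explicit difference operators.

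This note gives a simpler proof of that theorem. The argument in \cite{DE2}, which is the most direct earlier one known to us, evaluates the two sides separately as products of $q$-binomial coefficients, using Poincar\'e polynomials of stabilizer subgroups for one side and powers of the hopping operators for the other. We evaluate neither side. The coefficients of the difference operators are products over pairs $(j,k)$, and the factors with a fixed $j$ telescope to the normalized amplitude for the hop of particle $j$. Both sides therefore obey the same recursion when a single particle is moved.

Sections \ref{sec2} and \ref{sec3} contain the definitions and the statement. The whole proof is in Section \ref{sec4} and uses nothing beyond the definitions. In Section \ref{sec5} we deduce the diagonalization and the integrability without quoting the Pieri rule or results on affine Hecke algebras.

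\section{The $q$-boson system on $\mathbb{Z}$}\label{sec2}
We work in the setting of \cite[Sec.~2]{DE2}. Fix $0<q<1$ and write $[m]:=(1-q^m)/(1-q)$ and $[m]!:=[1][2]\cdots[m]$. Empty products equal $1$ and empty sums equal $0$. The configurations of $n$ particles form the set
\begin{equation*}
\Lambda_n:=\{\lambda\in\mathbb{Z}^n\mid \lambda_1\geq\cdots\geq\lambda_n\},
\end{equation*}
where $\Lambda_0$ consists of the empty configuration. Let $\mathcal{F}(\Lambda_n)$ be the space of all functions $\Lambda_n\to\mathbb{C}$, and let $\mathcal{F}:=\bigoplus_{n\geq0}\mathcal{F}(\Lambda_n)$.

For $\lambda\in\Lambda_n$ and $l\in\mathbb{Z}$, we call the interval $\{j\mid\lambda_j=l\}$ the \emph{block} of $\lambda$ at $l$ and denote its size by $m_l(\lambda)$. Let $e_1,\ldots,e_n$ be the unit vectors of $\mathbb{Z}^n$. For $J\subset\{1,\ldots,n\}$ we write $e_J:=\sum_{j\in J}e_j$ and denote the complement by $J^c$. Notice that $\lambda+e_J\in\Lambda_n$ if and only if $J$ meets every block of $\lambda$ in an initial segment.

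The annihilation and creation operators on $\mathcal{F}$ are
\begin{equation*}
(\beta_lf)(\lambda):=f(\lambda\cup l),\qquad
(\beta_l^*f)(\lambda):=[m_l(\lambda)]\,f(\lambda\setminus l).
\end{equation*}
Here $\cup\, l$ inserts and $\setminus\, l$ removes one component equal to $l$, the second expression is zero if $m_l(\lambda)=0$, and $\beta_l$ vanishes on $\mathcal{F}(\Lambda_0)$. The hopping operators $a_l:=\beta_{l+1}^*\beta_l$ and $a_l^*:=\beta_{l+1}\beta_l^*$ thus act on $\mathcal{F}(\Lambda_n)$ by
\begin{equation}\label{hop}
(a_l^*f)(\lambda)=[m_l(\lambda)]\,f(\lambda+e_j),\qquad
(a_{l-1}f)(\lambda)=[m_l(\lambda)]\,f(\lambda-e_k),
\end{equation}
where $j$ is the first and $k$ the last index in the block of $\lambda$ at $l$. Both expressions are zero when this block is empty.

\section{Integrability}\label{sec3}
For $r\geq1$ the quantum integrals are defined by
\begin{equation}\label{integrals}
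H_r:=\sum_{\substack{l_1<\cdots<l_p\\ s_1+\cdots+s_p=r}}
\frac{a_{l_1}^{s_1}\cdots a_{l_p}^{s_p}}{[s_1]!\cdots[s_p]!},\qquad
H_r^*:=\sum_{\substack{l_1>\cdots>l_p\\ s_1+\cdots+s_p=r}}
\frac{(a^*_{l_1})^{s_1}\cdots (a^*_{l_p})^{s_p}}{[s_1]!\cdots[s_p]!},
\end{equation}
with summation over all $p\geq1$, sites $l_i\in\mathbb{Z}$, and integers $s_i\geq1$. (In \cite[Sec.~3]{DE2} the same terms are grouped according to the partition obtained by sorting $s_1,\ldots,s_p$.) The sums are understood pointwise; the proof below shows that only finitely many terms contribute at each configuration. The Hamiltonian of the system is $H_1+H_1^*$.

\begin{theorem}[$n$-Particle action \cite{DE2}]\label{main:thm}
Let $n\geq0$, $r\geq1$, $f\in\mathcal{F}(\Lambda_n)$ and $\lambda\in\Lambda_n$. Then
\begin{subequations}
\begin{align}
(H_rf)(\lambda)&=\sum_{\substack{J\subset\{1,\ldots,n\},\,|J|=r\\ \lambda-e_J\in\Lambda_n}}V_{\lambda,J^c}\,f(\lambda-e_J),\label{down}\\
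(H_r^*f)(\lambda)&=\sum_{\substack{J\subset\{1,\ldots,n\},\,|J|=r\\ \lambda+e_J\in\Lambda_n}}V_{\lambda,J}\,f(\lambda+e_J),\label{up}
\end{align}
where
\begin{equation}\label{V}
V_{\lambda,J}:=\prod_{\substack{j\in J,\ k\in J^c\\ j<k,\ \lambda_j=\lambda_k}}\frac{[k-j+1]}{[k-j]}.
\end{equation}
\end{subequations}
In particular, $H_r$ and $H_r^*$ vanish on $\mathcal{F}(\Lambda_n)$ when $r>n$.
\end{theorem}

A quasi-periodic version on a finite lattice is due to Korff \cite[Props.~3.11 and 6.1]{K1}. The following consequence was obtained in \cite{DE2} by recognizing the difference operators in \eqref{down} as central elements in a representation of the affine Hecke algebra \cite[App.~C]{DE1}. We prove it at the end of Section \ref{sec5}.

\begin{corollary}[Integrability \cite{DE2}]\label{int:cor}
The operators $H_r$, $H_r^*$ $(r\geq1)$ generate a commutative algebra on $\mathcal{F}$. On $\mathcal{F}(\Lambda_n)$, each of the families $H_1,\ldots,H_n$ and $H_1^*,\ldots,H_n^*$ is algebraically independent.
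\end{corollary}

\section{Proof of Theorem \ref{main:thm}}\label{sec4}
We prove \eqref{up} by induction on the number of hops; \eqref{down} is its mirror image.

\subsection{}\label{induction}
Writing out the powers in \eqref{integrals} gives $H_r^*=\sum_{\nu\in\Lambda_r}A_\nu$, where $A_\nu:=a^*_{\nu_1}\cdots a^*_{\nu_r}/\prod_{l}[m_l(\nu)]!$. Let $\lambda_J$ denote the subsequence $(\lambda_j)_{j\in J}$. Then \eqref{up} is the sum over $\nu\in\Lambda_r$ of the identities
\begin{equation}\label{claim}
(A_\nu f)(\lambda)=\sum_{J:\ \lambda_J=\nu,\ \lambda+e_J\in\Lambda_n}V_{\lambda,J}\,f(\lambda+e_J),
\end{equation}
which we prove for all $\lambda$ by induction on $r$. For $r=0$ both sides equal $f(\lambda)$.

Let $\nu=(l,\nu')$ with $\nu'\in\Lambda_{r-1}$, and put $s:=m_l(\nu)$ and $m:=m_l(\lambda)$, so that $A_\nu=[s]^{-1}a_l^*A_{\nu'}$. If $m=0$, both sides of \eqref{claim} vanish. Otherwise let $\{j,\ldots,j+m-1\}$ be the block of $\lambda$ at $l$ and put $\mu:=\lambda+e_j\in\Lambda_n$. By \eqref{hop},
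\begin{equation}\label{left}
(A_\nu f)(\lambda)=\frac{[m]}{[s]}\,(A_{\nu'}f)(\mu).
\end{equation}

Any $J$ occurring in \eqref{claim} has no element before this block and meets the block in the initial segment $\{j,\ldots,j+s-1\}$. Hence $J':=J\setminus\{j\}$ satisfies $\mu_{J'}=\nu'$ and $\mu+e_{J'}=\lambda+e_J$, so it occurs in the sum for $(\mu,\nu')$. Conversely, every $J'$ in that sum lies in $\{j+1,\ldots,n\}$, because $\mu_j=l+1$ exceeds all components of $\nu'$; so it arises in this way from $J=J'\cup\{j\}$. The factors of $V_{\lambda,J}$ whose first index is larger than $j$ are exactly those of $V_{\mu,J'}$, and the factors with first index $j$ telescope:
\begin{equation}\label{right}
V_{\lambda,J}=V_{\mu,J'}\prod_{k=j+s}^{j+m-1}\frac{[k-j+1]}{[k-j]}=\frac{[m]}{[s]}\,V_{\mu,J'}.
\end{equation}
Thus the right-hand side of \eqref{claim} also obeys the recursion \eqref{left}, which completes the induction.

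\subsection{}\label{mirror}
Put $\check\lambda:=(-\lambda_n,\ldots,-\lambda_1)$ and $(Rf)(\lambda):=f(\check\lambda)$. By \eqref{hop} we have $Ra_l^*R=a_{-l-1}$, whence $(H_rf)(\lambda)=(H_r^*Rf)(\check\lambda)$. Expand this by \eqref{up}, writing the summation index as $K=\{n+1-j\mid j\in J\}$. Then $\check\lambda+e_K$ is the mirror image of $\lambda-e_J$, and the substitution $(j,k)\mapsto(n+1-k,n+1-j)$ in \eqref{V} shows that $V_{\check\lambda,K}=V_{\lambda,J^c}$. This gives \eqref{down}. For $r>n$ the sums in \eqref{down} and \eqref{up} are empty. \qed

\begin{remark}
The labeling of the monomials in $H_r^*$ by the positions $\lambda_J$ of the moving particles is also present in \cite[Sec.~4.3]{DE2}, and the cancellation in \eqref{right} is the classical one behind $\prod_{1\leq j<k\leq n}[k-j+1]/[k-j]=[n]!$. The simplification comes from applying this cancellation to one hop at a time. That removes the computation with stabilizer subgroups, Poincar\'e polynomials and $q$-binomial coefficients in \cite[Sec.~4.1]{DE2}, as well as the closed formulas for powers of hopping operators and for their products in \cite[Sec.~4.2]{DE2}. The reflection replaces the parallel computation for $H_r$, or the alternative argument in \cite[Sec.~6]{DE2} by adjointness in a weighted $\ell^2$ space.
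\end{remark}

\begin{remark}
The values of the numbers $[m]$ were never used. Theorem \ref{main:thm} therefore holds for any sequence $[1],[2],\ldots$ of nonzero complex numbers in place of the $q$-integers. Their particular form matters only in the next section.
\end{remark}

\section{Diagonalization}\label{sec5}
Let $n\geq1$ and let $x\in\mathbb{C}^n$ have distinct nonzero components. For $\mu\in\mathbb{Z}^n$ put
\begin{equation}\label{HL}
\phi_x(\mu):=\sum_{\sigma\in S_n}C(x_\sigma)\,x_\sigma^\mu,\qquad
C(x):=\prod_{1\leq j<k\leq n}\frac{x_j-qx_k}{x_j-x_k},
\end{equation}
where $x_\sigma:=(x_{\sigma_1},\ldots,x_{\sigma_n})$ and $x^\mu:=x_1^{\mu_1}\cdots x_n^{\mu_n}$. The restriction of $\phi_x$ to $\Lambda_n$ is the Hall-Littlewood function \cite[Ch.~III]{M}; the wave functions of \cite{DE2} correspond to $x_j=e^{i\xi_j}$. We write $E_r$ for the $r$th elementary symmetric polynomial and $x^{-1}:=(x_1^{-1},\ldots,x_n^{-1})$.

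\begin{corollary}[Diagonalization \cite{DE2}]\label{diag:cor}
In $\mathcal{F}(\Lambda_n)$ one has
\begin{equation}\label{eigen}
H_r^*\phi_x=E_r(x)\,\phi_x,\qquad H_r\phi_x=E_r(x^{-1})\,\phi_x\qquad(r=1,\ldots,n).
\end{equation}
\end{corollary}

In view of Theorem \ref{main:thm}, this is the Pieri rule \cite[Ch.~III, (3.2)]{M}. For completeness we prove it by a standard method, for which no novelty is claimed. The method rests on the simplest straightening relation for Hall-Littlewood functions (cf.\ \cite[Sec.~III.2, Ex.~2]{M}), which plays the role of the two-body boundary condition in the coordinate Bethe Ansatz (cf.\ \cite{D,BCPS}). We also use the finite $q$-binomial theorem \cite[Sec.~I.2, Ex.~3]{M}:
\begin{equation}\label{gauss}
E_s(1,q,\ldots,q^{m-1})=q^{s(s-1)/2}\prod_{i=0}^{s-1}\frac{[m-i]}{[s-i]}\qquad(0\leq s\leq m).
\end{equation}

\begin{proof}
If $\mu_j=\mu_{j+1}$, then $(x_{j+1}-qx_j)C(x)x^\mu$ is antisymmetric in $x_j$ and $x_{j+1}$. Its sum over $S_n$ therefore vanishes, that is,
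\begin{equation}\label{boundary}
\phi_x(\mu+e_{j+1})=q\,\phi_x(\mu+e_j)\qquad(\mu\in\mathbb{Z}^n,\ \mu_j=\mu_{j+1}).
\end{equation}
For $\lambda\in\Lambda_n$, the symmetry of $E_r$ and \eqref{HL} give
\begin{equation*}
E_r(x)\,\phi_x(\lambda)=\sum_{K\subset\{1,\ldots,n\},\,|K|=r}\phi_x(\lambda+e_K).
\end{equation*}
Slide the elements of $K$, one step at a time, to the front of their blocks in $\lambda$. The result is a set $J$ with $\lambda+e_J\in\Lambda_n$, and by \eqref{boundary} each step produces a factor $q$. The sum of these powers of $q$ over all $K$ leading to a given $J$ factorizes over the blocks. A block $\{j,\ldots,j+m-1\}$ containing $s$ elements of $J$ contributes
\begin{equation*}
q^{-s(s-1)/2}E_s(1,q,\ldots,q^{m-1})=\prod_{i=0}^{s-1}\frac{[m-i]}{[s-i]}.
\end{equation*}
By the telescoping in \eqref{right}, the quotient $[m-i]/[s-i]$ is the product of the factors of $V_{\lambda,J}$ with first index $j+i$. The total coefficient of $\phi_x(\lambda+e_J)$ is thus $V_{\lambda,J}$, and \eqref{up} yields the first equation in \eqref{eigen}.

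For the second, observe that $\lambda-e_J=\lambda+e_{J^c}-(1,\ldots,1)$, so that $\phi_x(\lambda-e_J)=\phi_x(\lambda+e_{J^c})/E_n(x)$. With $H_0^*:=1$, Theorem \ref{main:thm} now gives
\begin{equation*}
H_r\phi_x=\frac{H_{n-r}^*\phi_x}{E_n(x)}=\frac{E_{n-r}(x)}{E_n(x)}\,\phi_x=E_r(x^{-1})\,\phi_x.\qedhere
\end{equation*}
\end{proof}

The integrability follows by the usual argument that operators with sufficiently many joint eigenfunctions commute (cf.\ \cite{DE3}, where commutativity is deduced from Pieri formulas for a semi-infinite lattice).

\begin{proof}[Proof of Corollary \ref{int:cor}]
Since $H_r$ and $H_r^*$ vanish on $\mathcal{F}(\Lambda_n)$ for $r>n$, we need only consider $1\leq r\leq n$. We first check that the functions $x\mapsto\phi_x(\mu)$, $\mu\in\Lambda_n$, are linearly independent. Choose real numbers $c_1>\cdots>c_n$ that are linearly independent over $\mathbb{Q}$, put $x_j=t^{c_j}$, and let $t\to+\infty$. Every factor of $C(x_\sigma)$ tends to $1$ or to $q$, and $\mu\cdot c_\sigma\leq\mu\cdot c$ by the rearrangement inequality, with equality when $\sigma$ is the identity. Hence $t^{-\mu\cdot c}\phi_x(\mu)$ has a finite positive limit. As the exponents $\mu\cdot c$ are distinct, the linear independence follows.

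Let $D$ be the commutator of two of our operators on $\mathcal{F}(\Lambda_n)$, and fix $\lambda\in\Lambda_n$. By Theorem \ref{main:thm}, $(Df)(\lambda)$ is a finite sum $\sum_\mu d_\mu f(\mu)$ with coefficients independent of $f$. Corollary \ref{diag:cor} gives $\sum_\mu d_\mu\phi_x(\mu)=0$ for all $x$. So all $d_\mu$ vanish, and $D=0$.

Finally, suppose that $P(H_1^*,\ldots,H_n^*)=0$ on $\mathcal{F}(\Lambda_n)$ for a polynomial $P$. Then $P(E_1(x),\ldots,E_n(x))\,\phi_x(0)=0$ for all $x$. The rational function $x\mapsto\phi_x(0)$ is nonzero and $E_1,\ldots,E_n$ are algebraically independent, so $P=0$. The same argument with $E_r(x^{-1})$ applies to $H_1,\ldots,H_n$.
\end{proof}

\begin{thebibliography}{BCPS}

\bibitem[BIK]{BIK} N.M. Bogoliubov, A.G. Izergin, and N.A. Kitanine,
Correlation functions for a strongly correlated boson system,
Nuclear Phys. B {\bf 516} (1998), 501--528.

\bibitem[BCPS]{BCPS} A. Borodin, I. Corwin, L. Petrov, and T. Sasamoto,
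Spectral theory for the $q$-Boson particle system,
Compos. Math. {\bf 151} (2015), 1--67.

\bibitem[D]{D} J.F. van Diejen,
Diagonalization of an integrable discretization of the repulsive delta Bose gas on the circle,
Comm. Math. Phys. {\bf 267} (2006), 451--476.

\bibitem[DE1]{DE1} J.F. van Diejen and E. Emsiz,
Unitary representations of affine Hecke algebras related to Macdonald spherical functions,
J. Algebra {\bf 354} (2012), 180--210.

\bibitem[DE2]{DE2} \bysame,
Diagonalization of the infinite $q$-boson system,
J. Funct. Anal. {\bf 266} (2014), 5801--5817; arXiv:1308.2237 (whose numbering we follow).

\bibitem[DE3]{DE3} \bysame,
Quantum integrals for a semi-infinite $q$-boson system with boundary interactions,
SIGMA {\bf 11} (2015), 037, 9 pp.

\bibitem[DP]{DP} A. Duval and V. Pasquier,
Pieri rules, vertex operators and Baxter Q-matrix,
arXiv:1510.08709.

\bibitem[K1]{K1} C. Korff,
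Cylindric versions of specialised Macdonald functions and a deformed Verlinde algebra,
Comm. Math. Phys. {\bf 318} (2013), 173--246.

\bibitem[K2]{K2} \bysame,
From quantum B\"acklund transforms to topological quantum field theory,
arXiv:1508.06595.

\bibitem[M]{M} I.G. Macdonald,
{\em Symmetric Functions and Hall Polynomials}, Second Edition,
Clarendon Press, Oxford, 1995.

\bibitem[T]{T} N.V. Tsilevich,
The quantum inverse scattering method for the $q$-boson model and symmetric functions,
Funct. Anal. Appl. {\bf 40} (2006), 207--217.

\end{thebibliography}

\end{document}
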